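# Outlier fluctuations of deformed Wigner matrices: a short proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capitaine, Donati-Martin and Féral determined the fluctuations of the outliers of a finite-rank deformation of a Wigner matrix. The fluctuations are universal when the eigenvectors of the deformation are delocalized, and depend on the entry law when they are localized. We give a short proof under their hypotheses on the entries, with no restriction on the support of the eigenvectors. The delocalized case follows from invariance under signed permutations. The localized case follows from the delocalized one, because the columns of a Wigner matrix are themselves delocalized vectors. The only random matrix results we quote are the semicircle law and the convergence of the norm.

## 1. The theorem

Let $\mu$ be a symmetric law on $\mathbb R$ with variance $\sigma^2>0$ and fourth moment $\mu_4$, satisfying a Poincaré inequality $\operatorname{Var}_\mu(g)\le C_0\int|g'|^2d\mu$. Let $W=W_N$ be an $N\times N$ Wigner matrix of one of two kinds.

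- **Real symmetric** ($\beta=1$): the variables $W_{ii}/\sqrt2$ and $W_{ij}$, $i<j$, are independent with law $\mu$.
- **Hermitian** ($\beta=2$): the variables $W_{ii}$, $\sqrt2\operatorname{Re}W_{ij}$ and $\sqrt2\operatorname{Im}W_{ij}$, $i<j$, are independent with law $\mu$.

When $\beta=1$, all matrices below are real. We write $\Gamma_N$ for the Wigner matrix with $\mu=\mathcal N(0,1)$, that is, the GOE or GUE. The vector $\lambda(B)=(\lambda_1(B),\lambda_2(B),\dots)$ lists the eigenvalues of $B$ in decreasing order.

Let $A=A_N$ be deterministic and self-adjoint, of rank $r$, with nonzero eigenvalues and multiplicities independent of $N$. Put
$$M=W/\sqrt N+A .$$
Fix an eigenvalue $\theta>\sigma$ of $A$, of multiplicity $d$. Let $q$ be the number of eigenvalues of $A$ larger than $\theta$, counted with multiplicity. Let $V=V_N$ be an $N\times d$ matrix whose columns are orthonormal eigenvectors for $\theta$, and write $|V|_\infty=\max_{i,p}|V_{ip}|$. The rescaled outliers are $\xi=(\xi_1,\dots,\xi_d)$, where
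$$\xi_i=c\sqrt N\,\bigl(\lambda_{q+i}(M)-\rho\bigr),\qquad \rho=\theta+\frac{\sigma^2}{\theta},\qquad c=\frac{\theta^2}{\theta^2-\sigma^2}.$$

Finally, let $H=H_N$ be a centered self-adjoint Gaussian matrix, independent of $W$, with independent entries on and above the diagonal. Its off-diagonal entries are distributed as those of $\sigma^2(\theta^2-\sigma^2)^{-1/2}\Gamma_N$, and
$$\mathbb E H_{ii}^2=\frac{\mu_4-3\sigma^4}{\beta\theta^2}+\frac{2\sigma^4}{\beta(\theta^2-\sigma^2)} .$$

**Theorem.** *For every bounded continuous $\varphi:\mathbb R^d\to\mathbb R$,*
$$\mathbb E\,\varphi(\xi)-\mathbb E\,\varphi\bigl(\lambda(V^*(W+H)V)\bigr)\longrightarrow0. \tag{1}$$
*Moreover, with $\Rightarrow$ denoting convergence in law:*

**(a) Localized case.** *If $V$ vanishes outside its first $K$ rows, with $K$ fixed, and these rows converge to a $K\times d$ matrix $\widetilde V$, then $\xi\Rightarrow\lambda(\widetilde V^*(W_K+H_K)\widetilde V)$.*

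**(b) Delocalized case.** *If $|V|_\infty\to0$, then $\xi\Rightarrow\lambda(\sigma\sqrt c\,\Gamma_d)$.*

**(c) Converse.** *If $\mu$ is not Gaussian and $\xi\Rightarrow\lambda(\sigma\sqrt c\,\Gamma_d)$, then $|V|_\infty\to0$. If $\mu$ is Gaussian, this convergence in law holds for every $V$.*

**(d) Intermediate case.** *Let $d=1$. Suppose that the first $K$ coordinates of $V$ form a fixed vector $u$, and that the others tend to $0$ uniformly. Then $\xi_1\Rightarrow u^*W_Ku+\zeta$, where $\zeta$ is an independent centered Gaussian variable of variance*
$$\frac{2\sigma^2}{\beta}\bigl(1-\|u\|^4\bigr)+\frac{\mu_4-3\sigma^4}{\beta\theta^2}\sum_{i\le K}|u_i|^4+\frac{2\sigma^4}{\beta(\theta^2-\sigma^2)} .$$

Eigenvalues $\theta<-\sigma$ are covered by applying the theorem to $-M$.

## 2. Previous work and what is new

**Previous results.** Péché [16] treated the GUE. Rank-one deformations of more general Wigner matrices were treated by Féral and Péché [10] for the constant eigenvector, and by Capitaine, Donati-Martin and Féral [8] for a coordinate eigenvector.

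Parts (a), (b), (c) for $d=1$, and (d) are Theorems 3.2, 3.3, 3.4 and the further result of Section 3.2 in [9]. That paper also assumes that the eigenvectors for all eigenvalues above $\sigma$ are supported on $o(\sqrt N)$ coordinates. Its Theorem 3.4 is stated without the exception for Gaussian $\mu$, which is necessary by the second sentence of (c).

I know of three earlier routes to these results.

1. The original proof [9] uses the convergence theorem for outliers from [8], a central limit theorem (CLT) for linear eigenvalue statistics, and a triangular-array version of the Bai–Yao CLT for sesquilinear forms [4]. It takes three successive Schur complements and needs a further argument to match the labels of the eigenvalues.

2. Pizzo, Renfrew and Soshnikov [18], building on [7], reduce the problem to the resolvent of $W/\sqrt N$. They obtain (a) from their separate CLT for resolvent entries [17]. Renfrew and Soshnikov [19] obtain (b) without the support restriction, using a cumulant expansion for the mean and an adaptation of the martingale argument of Bai and Pan [2]. These works allow non-symmetric entries under fourth-moment conditions.

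3. Knowles and Yin [13, 14] allow arbitrary eigenvectors and $N$-dependent eigenvalues, for entries with subexponential tails. Their results include the limit law (1), in a different form. They use the isotropic local semicircle law and a comparison with Gaussian matrices.

**What is new.** The contribution of this paper is the proof, which rests on three observations.

- For delocalized vectors, symmetry expresses every limiting moment of the compressed resolvent through traces. The Gaussian limit then follows from the semicircle law and concentration (Proposition 3).
- Applied to the columns of $W$, that result gives the localized case. The same computation gives the centering (Proposition 4).
- The moment formula used for delocalized vectors also transfers the localized case to arbitrary vectors (Lemma 2).

Thus we need no CLT for quadratic forms, martingales or linear statistics, no cumulant expansion, no local law, and no prior result on outliers. As in [9], symmetry of $\mu$ and the Poincaré inequality are assumed. We do not reprove the extensions of [13, 14, 18, 19] to other entry laws.

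**Borrowed ideas.** Expanding moments by index patterns under permutation or signed-permutation symmetry is a standard device; see [1, 15]. An analogue of Proposition 3 for fully unitarily invariant matrices is in [6]. The Schur complement in Proposition 4 and the use of Cramér's theorem in (c) come from [8, 9]. The first bound in Lemma 1 and the statement of Proposition 5 appear in [18]. We prove both here, the latter by the classical inertia argument of Haynsworth.

## 3. Preliminaries

Dividing $M$ by $\sigma$, we assume from now on that $\sigma=1$. Put $X=X_N=W/\sqrt N$ and $\operatorname{tr}=N^{-1}\operatorname{Tr}$. Scalars are identified with multiples of the identity. Matrix error terms are measured in operator norm.

We quote two classical results.

**(S)** (Wigner; Bai–Yin [5]. See [3, Chapters 2 and 5].) In probability, $\|X\|\to2$ and $\operatorname{tr}h(X)\to\int h\,d\mu_{sc}$ for every bounded continuous $h$. Here $\mu_{sc}$ is the semicircle law on $[-2,2]$.

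**(P)** (Gromov–Milman [11] and tensorization. See [12].) Let $\Phi$ be an $L$-Lipschitz function, for the Euclidean norm, of finitely many independent variables, each satisfying a Poincaré inequality with constant $C_0$. Then $\mathbb P(|\Phi-\mathbb E\Phi|>tL)\le Ce^{-t/C}$ for $t>0$, where $C$ depends only on $C_0$.

Beyond these we use only textbook facts, chiefly the CLT for independent summands, the method of moments, Cramér's decomposition theorem and Sylvester's law of inertia.

Fix $b\in(2,\rho)$ and define
$$f(t)=\frac1{\rho-\min(t,b)},\qquad F=f(X),\qquad m_N=\mathbb E\operatorname{tr}F,\qquad Z=Z_N=\sqrt N\,(F-m_N).$$
The function $f$ is bounded and Lipschitz. On the event $\|X\|\le b$, whose probability tends to $1$, we have $F=(\rho-X)^{-1}$.

The Stieltjes transform of $\mu_{sc}$ at $\theta+1/\theta$ equals $1/\theta$. This identity and its derivative in $\theta$ give
$$\int f\,d\mu_{sc}=\frac1\theta,\qquad \int f^2d\mu_{sc}=\frac1{\theta^2-1},\qquad s^2:=\frac1{\theta^2-1}-\frac1{\theta^2}=\frac c{\theta^4}. \tag{2}$$
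In particular $m_N\to1/\theta$.

Let $\mathcal G_N$ be the group generated by the permutation matrices and the diagonal matrices with diagonal entries in $\{\pm1\}$ if $\beta=1$, or in $\{\pm1,\pm\sqrt{-1}\}$ if $\beta=2$. Call a sequence $B=B_N$ of random self-adjoint $N\times N$ matrices **admissible** if

- its law is invariant under conjugation by $\mathcal G_N$, and
- $\sup_{N,i,j}\mathbb E|B_{ij}|^p<\infty$ for every $p\ge1$.

The matrix $W$ is admissible. Its moments are finite by (P), and invariance holds because $\mu$ is symmetric. For $\beta=2$, note that the law of $W_{12}$ is unchanged by complex conjugation and by multiplication by $\sqrt{-1}$. Likewise $\Gamma$ and $W+H$ are admissible.

**Lemma 1.** *Let $h:\mathbb R\to\mathbb R$ be bounded and Lipschitz, and put $\bar h_N=\mathbb E\operatorname{tr}h(X)$. For deterministic unit vectors $u,v$ and $1\le p<\infty$,*
$$\bigl\|u^*(h(X)-\bar h_N)v\bigr\|_{L^p}\le \frac{C_{p,h}}{\sqrt N},\qquad \bigl\|\operatorname{tr}h(X)-\bar h_N\bigr\|_{L^p}\le \frac{C_{p,h}}N .$$
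*In particular, $Z$ is admissible and $\mathbb EZ=0$.*

*Proof.* The matrix $h(X)$ inherits the invariance of $W$. Its mean therefore commutes with $\mathcal G_N$, so it is the scalar $\bar h_N$.

If self-adjoint matrices $B,B'$ have orthonormal eigenbases $(u_i),(u'_j)$ with eigenvalues $(t_i),(t'_j)$, then
$$\|h(B)-h(B')\|_{HS}^2=\sum_{i,j}|h(t_i)-h(t'_j)|^2\,|u_i^*u'_j|^2\le \operatorname{Lip}(h)^2\,\|B-B'\|_{HS}^2 .$$
Hence $h(X)$ is an $O(N^{-1/2})$-Lipschitz function, in Hilbert–Schmidt norm, of the independent variables defining $W$. Now apply (P), using $|u^*Bv|\le\|B\|_{HS}$ and $|\operatorname{tr}B|\le N^{-1/2}\|B\|_{HS}$. ∎

## 4. Delocalized vectors

The *pattern* of a tuple $(i_1,\dots,i_{2k})$ is the partition $\pi$ of $\{1,\dots,2k\}$ that records which indices are equal. A *pairing* is a partition whose blocks all have size two. If $B$ is admissible and $N\ge 2k$, then
$$B(\pi):=\mathbb E\,B_{i_1i_2}B_{i_3i_4}\cdots B_{i_{2k-1}i_{2k}} \tag{3}$$
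depends on the tuple only through its pattern, and is bounded in $N$.

In this section $V$ denotes any deterministic $N\times d$ matrix with $d$ fixed and $\|V\|$ bounded.

**Lemma 2 (comparison).** *Let $B$ and $B'$ be admissible. Suppose that either*

1. *$B(\pi)-B'(\pi)\to0$ for every pattern $\pi$, or*
2. *$B(\pi)-B'(\pi)\to0$ for every pairing $\pi$, and $|V|_\infty\to0$.*

*Then each joint moment of the entries of $V^*BV$ differs by $o(1)$ from the same moment for $V^*B'V$.*

*Proof.* The conjugate of an entry of $V^*BV$ is again an entry, so it suffices to consider products of entries. The expectation of a product of $k$ entries is
$$\sum_\pi B(\pi)\,w(\pi),\qquad w(\pi)=\sum_{(i_1,\dots,i_{2k})\text{ of pattern }\pi}\ \prod_{a=1}^{2k}v_a(i_a),$$
where each $v_a$ is a column of $V$ or its complex conjugate. The weights $w(\pi)$ do not depend on $B$.

If $\pi$ has a singleton block, changing the sign of the corresponding coordinate shows that $B(\pi)=B'(\pi)=0$. Otherwise, apply Cauchy–Schwarz to two factors in each block $J$ and bound the others by $|V|_\infty$:
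$$|w(\pi)|\le\prod_{J\in\pi}\ \sum_{i=1}^N\ \prod_{a\in J}|v_a(i)|\le \prod_{J\in\pi}\|V\|^2\,|V|_\infty^{|J|-2}.$$
So these weights are bounded. If $|V|_\infty\to0$, they tend to $0$ unless $\pi$ is a pairing. ∎

**Proposition 3.** *If $V^*V\to I_d$ and $|V|_\infty\to0$, then $V^*ZV\Rightarrow s\,\Gamma_d$.*

*Proof.* We show that $Z(\pi)-(s\Gamma)(\pi)\to0$ for every pairing $\pi$. The monomial in (3) then involves $k$ distinct indices, each occurring twice.

Suppose that $\beta=2$ and some index occurs twice as a row index or twice as a column index. Multiplying that coordinate by $\sqrt{-1}$ changes the sign of the monomial, so $Z(\pi)=(s\Gamma)(\pi)=0$.

In all other cases, using $Z_{ij}=Z_{ji}$ if $\beta=1$, the monomial is a product of cycles $Z_{j_1j_2}Z_{j_2j_3}\cdots Z_{j_\ell j_1}$ on disjoint sets of indices. Let their lengths be $\ell_1,\dots,\ell_t$, with sum $k$. Expand $\prod_a\operatorname{Tr}Z^{\ell_a}$ into $N^k$ monomials. Those with $k$ distinct indices have expectation $Z(\pi)$, and the remaining $O(N^{k-1})$ have bounded expectation. Therefore
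$$Z(\pi)=\mathbb E\prod_{a=1}^t N^{-\ell_a}\operatorname{Tr}Z^{\ell_a}+O(1/N). \tag{4}$$

Now $N^{-\ell}\operatorname{Tr}Z^\ell=N^{1-\ell/2}\operatorname{tr}\bigl[(F-m_N)^\ell\bigr]$. In every $L^p$ with $p<\infty$, this converges

- to $0$ if $\ell=1$, by Lemma 1;
- to $s^2$ if $\ell=2$, by (S), (2) and the boundedness of $f$;
- to $0$ if $\ell\ge3$, by the boundedness of $f$.

So $Z(\pi)$ tends to $s^k$ if all cycles have length two, and to $0$ otherwise. This limit is exactly $(s\Gamma)(\pi)$. Indeed, disjoint cycles in $\Gamma$ are independent, a cycle of length two has mean $\mathbb E|\Gamma_{12}|^2=1$, and any other cycle is a product of independent centered entries.

By Lemma 2, the moments of $V^*ZV$ differ by $o(1)$ from those of $sV^*\Gamma_NV$. By orthogonal or unitary invariance of $\Gamma_N$, the latter matrix has the law of $s(V^*V)^{1/2}\Gamma_d(V^*V)^{1/2}$. Its moments converge to those of $s\Gamma_d$, and a Gaussian law is determined by its moments. ∎

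## 5. Coordinate vectors and the centering

Write $[B]_K$ for the upper left $K\times K$ corner of $B$.

**Proposition 4.** *For every fixed $K$, we have $\theta^2[Z]_K\Rightarrow W_K+H_K$. Moreover, $m_N=1/\theta+o(N^{-1/2})$.*

*Proof.* **Step 1: the Schur complement.** Put $n=N-K$ and write
$$W=\begin{pmatrix}W_K&Y^*\\ Y&W'\end{pmatrix},\qquad Q=\frac Y{\sqrt n},\qquad X'=\frac{W'}{\sqrt n},\qquad Z'=\sqrt n\,\bigl(f(X')-m_n\bigr).$$
The matrices $W_K$, $Q$, $Z'$ are independent, and $Z'$ has the law of $Z_n$. With probability tending to $1$, both $\|X\|$ and $\|X'\|$ are at most $b$, and then $\|Q\|=O(1)$. On this event the Schur complement formula and $n/N=1+O(1/N)$ give
$$\begin{aligned}
([F]_K)^{-1}&=\rho-\frac{W_K}{\sqrt N}-\frac nN\,Q^*\Bigl(\rho-\sqrt{n/N}\,X'\Bigr)^{-1}Q\\
&=\rho-\frac{W_K}{\sqrt n}-Q^*f(X')Q+O_{\mathbb P}(1/N)\\
&=\rho-m_n-\frac{T_n}{\sqrt n}+O_{\mathbb P}(1/N),
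\end{aligned} \tag{5}$$
where
$$T_n=W_K+m_nS_n+Q^*Z'Q,\qquad S_n=\sqrt n\,(Q^*Q-I_K).$$

**Step 2: the limit of $T_n$.** The entries of $Y$ are independent copies of $W_{12}$, and
$$(S_n)_{pp'}=\frac1{\sqrt n}\sum_{i=1}^n\bigl(\overline{Y_{ip}}\,Y_{ip'}-\delta_{pp'}\bigr).$$
By the CLT for i.i.d. vectors, $S_n$ converges in law to a centered self-adjoint Gaussian matrix $S$. The real coordinates of $S$ on and above the diagonal are uncorrelated, hence independent. Its diagonal variance is $\mathbb E|W_{12}|^4-1=(\mu_4-1)/\beta$. Its off-diagonal entries have the law of $\Gamma_{12}$, since $\mathbb E|W_{12}|^2=1$ and, when $\beta=2$, $\mathbb EW_{12}^2=0$.

Since only laws matter, we may take $Y$ to be the first $n$ rows of a single infinite i.i.d. array. The strong law of large numbers gives $Q^*Q\to I_K$ almost surely. It also gives $|Y_{np}|^2/n\to0$, and hence $|Q|_\infty\to0$, almost surely.

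We can therefore apply Proposition 3 conditionally on $(W_K,Y)$: the conditional law of $Q^*Z'Q$ converges almost surely to that of $s\Gamma_K$. This limit law is not random, so dominated convergence of characteristic functions gives
$$T_n\Rightarrow W_K+\theta^{-1}S+s\Gamma_K,$$
with three independent summands. By (2), the Gaussian matrix $\theta^{-1}S+s\Gamma_K$ has off-diagonal variance $\theta^{-2}+s^2=1/(\theta^2-1)$ and diagonal variance
$$\frac{\mu_4-1}{\beta\theta^2}+\frac{2s^2}\beta=\frac{\mu_4-3}{\beta\theta^2}+\frac2{\beta(\theta^2-1)} .$$
Thus $T_n\Rightarrow W_K+H_K$.

**Step 3: inversion.** Since $T_n$ is tight and $\rho-m_n\to\theta$, inverting (5) gives
$$[Z]_K=\delta_N+\theta^{-2}T_n+o_{\mathbb P}(1),\qquad \delta_N:=\sqrt N\Bigl(\frac1{\rho-m_n}-m_N\Bigr).$$
The deterministic sequence $\delta_N$ is bounded, because $Z_{11}$ and $T_n$ are tight. If $\delta_N\to\delta$ along a subsequence, then $Z_{11}\Rightarrow\delta+\theta^{-2}(W_{11}+H_{11})$ along it, and this limit has mean $\delta$. But $Z_{11}$ is centered and bounded in $L^2$, so $\delta=0$. Hence $\delta_N\to0$, which proves the first claim.

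**Step 4: the centering.** Take $K=1$, so that $n=N-1$, and put $e_N=\sqrt N\,|m_N-1/\theta|$. From $\delta_N\to0$ and the identity
$$\frac1{\rho-m}-\frac1\theta=\frac{m-1/\theta}{\theta(\rho-m)}$$
we get $e_N\le(\theta^{-2}+o(1))\,e_{N-1}+o(1)$. Since $\theta>1$, it follows that $e_N\to0$. ∎

## 6. From the resolvent to the eigenvalues

From now on $V$ is again the matrix of eigenvectors from Section 1. Put
$$R=\theta^2\,V^*ZV .$$
This sequence of $d\times d$ matrices is tight by Lemma 1.

**Proposition 5.** *$\xi-\lambda(R)\to0$ in probability.*

*Proof.* Write $A=U\Theta U^*$, where $U=(V,V')$ has $r$ orthonormal columns and $\Theta=\theta I_d\oplus\Theta'$ is diagonal and invertible. If $r=d$, the second blocks are absent. Let $n_+$ and $n_-$ count positive and negative eigenvalues.

For $x>\|X\|$, the matrix
$$\begin{pmatrix}x-X&U\\U^*&\Theta^{-1}\end{pmatrix}$$
is congruent both to $(x-M)\oplus\Theta^{-1}$ and to $(x-X)\oplus\bigl(\Theta^{-1}-U^*(x-X)^{-1}U\bigr)$. Counting negative eigenvalues gives
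$$n_+(M-x)=n_+\bigl(U^*(x-X)^{-1}U-\Theta^{-1}\bigr)-n_-(\Theta). \tag{6}$$

Fix $y\in\mathbb R$ and take $x=\rho+y/(c\sqrt N)$. On the event $\|X\|\le b$, for large $N$,
$$(x-X)^{-1}=F-\frac y{c\sqrt N}F^2+O(1/N).$$
By Lemma 1 with $h=f^2$, (S) and (2), we have $U^*F^2U\to1/(\theta^2-1)=c/\theta^2$ in probability. Together with the centering in Proposition 4, this gives
$$U^*(x-X)^{-1}U=\frac1\theta+\frac1{\sqrt N}\Bigl(U^*ZU-\frac y{\theta^2}+o_{\mathbb P}(1)\Bigr).$$
The matrix $U^*ZU$ is tight by Lemma 1. With $D=\theta N^{1/4}I_d\oplus I_{r-d}$, we obtain
$$D\bigl(U^*(x-X)^{-1}U-\Theta^{-1}\bigr)D=(R-y)\oplus\Delta+o_{\mathbb P}(1),\qquad \Delta=\theta^{-1}-(\Theta')^{-1}, \tag{7}$$
since the off-diagonal blocks are $O_{\mathbb P}(N^{-1/4})$.

The matrix $\Delta$ is fixed, diagonal and invertible. Its entry $1/\theta-1/\theta'$ is positive exactly when $\theta'>\theta$ or $\theta'<0$. Hence $n_+(\Delta)=q+n_-(\Theta)$.

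Let $\varepsilon>0$ be smaller than every $|\Delta_{jj}|$. With probability tending to $1$, the error in (7) has norm less than $\varepsilon$. Then (6), (7) and the monotonicity of eigenvalues give
$$q+n_+(R-y-\varepsilon)\le n_+(M-x)\le q+n_+(R-y+\varepsilon).$$
Now $\xi_i>y$ if and only if $n_+(M-x)\ge q+i$. So, with probability tending to $1$, for all $i\le d$,
$$\lambda_i(R)>y+\varepsilon\ \text{ implies }\ \xi_i>y,\qquad \lambda_i(R)\le y-\varepsilon\ \text{ implies }\ \xi_i\le y .$$

Fix $a>0$, and apply this to the finitely many $y\in\varepsilon\mathbb Z$ with $|y|\le a+2\varepsilon$. We get
$$\mathbb P\Bigl(\max_i|\xi_i-\lambda_i(R)|>2\varepsilon\Bigr)\le\mathbb P(\|R\|>a)+o(1).$$
Since $R$ is tight and $a$ is arbitrary, the claim follows. ∎

## 7. Proof of the theorem

**Proof of (1).** Put $L_N=V^*(W+H)V$. Every pattern of $2k$ indices is realized inside the $2k\times2k$ corner. The entries of $Z$ are bounded in every $L^p$, so Proposition 4 gives
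$$(\theta^2Z)(\pi)-(W+H)(\pi)\to0\qquad\text{for every }\pi .$$
By Lemma 2, the moments of $R$ and $L_N$ differ by $o(1)$.

The entries of $L_N$ are centered linear functions, with bounded Lipschitz constants, of independent variables of law $\mu$ or $\mathcal N(0,1)$. By (P), they have exponential tails uniformly in $N$. So every subsequence has a further subsequence along which $L_N$ converges, in law and in moments, to some $L$ with exponential tails. The law of $L$ is determined by its moments, so $R\Rightarrow L$ along the same subsequence. By Proposition 5, both $\xi$ and $\lambda(L_N)$ converge in law to $\lambda(L)$ along it. This proves (1).

**Proof of (a).** Here $L_N\Rightarrow\widetilde V^*(W_K+H_K)\widetilde V$, so (1) applies.

**Proof of (b).** Proposition 3 and (2) give $R\Rightarrow\theta^2s\,\Gamma_d=\sqrt c\,\Gamma_d$. Apply Proposition 5.

**Proof of (c).** Suppose that $\xi\Rightarrow\lambda(\sqrt c\,\Gamma_d)$. By (1), $\operatorname{Tr}L_N$ has a Gaussian limit. Put $P=VV^*$. If $|V|_\infty\not\to0$, then along a subsequence there are indices $i=i(N)$ with $P_{ii}\to\alpha>0$. We have
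$$\operatorname{Tr}L_N=\operatorname{Tr}\bigl(P(W+H)\bigr)=P_{ii}W_{ii}+\eta_N,$$
where $\eta_N$ is tight and independent of $W_{ii}$. Passing to a further subsequence, we see that the Gaussian limit is the law of $\alpha W_{11}$ plus an independent variable. By Cramér's theorem, $W_{11}$ is Gaussian, and so is $\mu$.

If $\mu$ is Gaussian, then $W+H$ has the law of $\sqrt c\,\Gamma_N$. Hence $L_N$ has the law of $\sqrt c\,\Gamma_d$ for every $V$, and (1) applies.

**Proof of (d).** Write $v$ for the single column of $V$. Then $L_N$ is the sum of three independent variables:
$$L_N=u^*W_Ku+\bigl(v^*Wv-u^*W_Ku\bigr)+v^*Hv .$$
The second is a linear combination of independent variables of law $\mu$, with coefficients tending to $0$ uniformly. Its variance is $\frac2\beta(1-\|u\|^4)$, and it is asymptotically Gaussian by Lindeberg's theorem. The third is Gaussian, with variance
$$\frac{\mu_4-3}{\beta\theta^2}\sum_{i\le N}|v_i|^4+\frac2{\beta(\theta^2-1)} .$$
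Since $\sum_{i>K}|v_i|^4\le\max_{i>K}|v_i|^2\to0$, the claim follows from (1). ∎

## References

1. G. W. Anderson and B. Farrell, *Asymptotically liberating sequences of random unitary matrices*, Adv. Math. 255 (2014). arXiv:1302.5688.
2. Z. D. Bai and G. M. Pan, *Limiting behavior of eigenvectors of large Wigner matrices*, J. Stat. Phys. 146 (2012).
3. Z. D. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
4. Z. D. Bai and J.-F. Yao, *Central limit theorems for eigenvalues in a spiked population model*, Ann. Inst. H. Poincaré Probab. Statist. 44 (2008).
5. Z. D. Bai and Y. Q. Yin, *Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix*, Ann. Probab. 16 (1988).
6. F. Benaych-Georges, G. Cébron and J. Rochet, *Fluctuation of matrix entries and application to outliers of elliptic matrices*. arXiv:1602.02929.
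7. F. Benaych-Georges, A. Guionnet and M. Maïda, *Fluctuations of the extreme eigenvalues of finite rank deformations of random matrices*, Electron. J. Probab. 16 (2011). arXiv:1009.0145.
8. M. Capitaine, C. Donati-Martin and D. Féral, *The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations*, Ann. Probab. 37 (2009), 1–47.
9. M. Capitaine, C. Donati-Martin and D. Féral, *Central limit theorems for eigenvalues of deformations of Wigner matrices*, Ann. Inst. H. Poincaré Probab. Statist. 48 (2012), 107–133. arXiv:0903.4740.
10. D. Féral and S. Péché, *The largest eigenvalue of rank one deformation of large Wigner matrices*, Comm. Math. Phys. 272 (2007).
11. M. Gromov and V. D. Milman, *A topological application of the isoperimetric inequality*, Amer. J. Math. 105 (1983).
12. M. Ledoux, *The Concentration of Measure Phenomenon*, Math. Surveys Monogr. 89, Amer. Math. Soc., 2001.
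13. A. Knowles and J. Yin, *The isotropic semicircle law and deformation of Wigner matrices*, Comm. Pure Appl. Math. 66 (2013).
14. A. Knowles and J. Yin, *The outliers of a deformed Wigner matrix*, Ann. Probab. 42 (2014), 1980–2031. arXiv:1207.5619.
15. C. Male, *Traffic distributions and independence: permutation invariant random matrices and the three notions of independence*. arXiv:1111.4662.
16. S. Péché, *The largest eigenvalue of small rank perturbations of Hermitian random matrices*, Probab. Theory Related Fields 134 (2006).
17. A. Pizzo, D. Renfrew and A. Soshnikov, *Fluctuations of matrix entries of regular functions of Wigner matrices*, J. Stat. Phys. 146 (2012). arXiv:1103.1170.
18. A. Pizzo, D. Renfrew and A. Soshnikov, *On finite rank deformations of Wigner matrices*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013). arXiv:1103.3731.
19. D. Renfrew and A. Soshnikov, *On finite rank deformations of Wigner matrices II: delocalized perturbations*, Random Matrices Theory Appl. 2 (2013). arXiv:1203.5130.
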